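\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\begin{center}
{\bf\Large Electroweak Corrections to Higgs Decays\\[2pt]
in the Low Scale Type I See-Saw Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Studies of the Higgs decay into a light and a heavy neutrino have so far
relied on its tree-level width. We derive the complete one-loop electroweak
correction in closed form, for any mass $M$ of the heavy neutrino below the
Higgs mass. We also obtain the term of the same order which arises when heavy
neutrino exchange interferes with the Standard Model amplitudes for
$h\to W\ell\nu$ and $h\to Z\nu\bar\nu$. The two-body width grows by about
3\% for $M=(90-120)$ GeV. The inclusive new contribution exceeds the
tree-level one by 8\% at 120 GeV and by about 80\% at 124 GeV. Above the Higgs
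mass the effect is of second order in the neutrino Yukawa coupling, rather
than of fourth order as previously stated. Between the Higgs mass and about
265 GeV the shift of the $h\to W\ell\nu$ rate has the sign opposite to that
predicted by the dimension six operator.
\end{abstract}

\section{Introduction}

Neutrino oscillations show that at least two neutrinos are massive, which the
Standard Model (SM) does not account for. The type I see-saw mechanism
\cite{seesaw} generates these masses by coupling the lepton and Higgs doublets
to heavy singlet fermions. If lepton number is approximately conserved, the
singlets can lie at the electroweak scale and still have sizable Yukawa
couplings \cite{lowscale}. A heavy neutrino $N$ of mass $M<m_h$ is then
produced in Higgs decays \cite{early}.

Garcia Cely, Ibarra, Molinaro and Petcov \cite{GIMP} confronted this
possibility with the data on neutrino oscillations and lepton flavour
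violation, and estimated the reach of the LHC. Their analysis rests on the
tree-level width
\begin{equation}
\Gamma_0=\frac{y^2m_h}{16\pi}\left(1-\frac{M^2}{m_h^2}\right)^2,
\label{G0}
\end{equation}
summed over $\bar\nu N$ and $\nu\bar N$, where $y$ is the neutrino Yukawa
coupling. For $M>m_h$ they argued that the effect on Higgs decays is of order
$y^4$. Later work refined the bounds and the search strategies
\cite{AF,DDK,BDL}, again at tree level. To our knowledge the radiative
corrections to eq.~(\ref{G0}) have not been
calculated.\footnote{The one-loop renormalisation of the model was developed
in \cite{renorm}, and heavy neutrino loops in boson decays into SM leptons
were studied in \cite{Abada}. Off-shell heavy neutrinos were allowed for in
\cite{DDK}, where the event yield is written as an incoherent sum of the SM
and new contributions. The non-unitarity corrections which survive at large
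$M$ are well known \cite{AF,BGJ,Blennow}.}

In this Letter we calculate the $O(y^2)$ contribution to Higgs decays at
next-to-leading order (NLO) in the SM couplings. It has two parts. The first
is the one-loop correction to $h\to\nu N$, eq.~(\ref{delta}). The second is a
correction to the three-body decays, which persists for $M>m_h$. Their sum,
eq.~(\ref{main}), holds for every $M>m_h-m_W$, across the $W$, $Z$ and Higgs
thresholds. We treat $N$ as a source for a gauge invariant operator of the SM.
This device is borrowed from the NLO calculations of right-handed neutrino
decay and production in the unbroken phase \cite{thermal}.

In section 2 we fix the notation and define the renormalised coupling.
Section 3 contains the one-loop calculation. In section 4 we add the
three-body decays and discuss the size of the corrections. Section 5 gives our
conclusions.

\section{Preliminary Remarks}

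Consider first one (pseudo-)Dirac neutrino $N$, as in \cite{GIMP}. It
interacts with the SM only through
\begin{equation}
{\cal L}_Y=-\sum_\ell y_{0\ell}^*\,\overline{N}\,{\cal O}_\ell+{\rm h.c.},
\qquad
{\cal O}_\ell=\Big(v_0+\frac{h+iG^0}{\sqrt2}\Big)\nu_{\ell L}-G^+\ell_L\,.
\label{LY}
\end{equation}
The subscript 0 denotes bare parameters, and $G^0$, $G^\pm$ are the Goldstone
fields. We take $v_0$ to be the full vacuum expectation value, so that tadpole
diagrams cancel. All SM fermions except the top quark are taken to be
massless. A rotation of the lepton doublets then leaves $N$ coupled to a single
operator ${\cal O}$, with strength $y_0^2=\sum_\ell|y_{0\ell}|^2$.

To first order in $y_0$, an amplitude with one external $N$ is a SM matrix
element of ${\cal O}$. Lorentz invariance and chirality allow one form factor
in each of the two matrix elements we need:
\begin{equation}
\langle0|{\cal O}|\nu(k)\rangle=v_\nu\,u_L(k),\qquad
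\langle0|{\cal O}|h(p)\,\nu(k)\rangle=\frac{F(s)}{\sqrt2}\,u_L(k),
\label{FF}
\end{equation}
with $q=p+k$ and $s=q^2$. At tree level $v_\nu=v_0$ and $F=1$. By crossing,
$\Gamma(h\to\nu N)$ is given by eq.~(\ref{G0}) with $y^2$ replaced by
$y_0^2|F(M^2)|^2$.

We define the mixing $\theta_\ell$ and the renormalised coupling $y$ by
\begin{equation}
\theta_\ell=\frac{y_{0\ell}\,v_\nu}{M},\qquad
\theta^2=\sum_\ell|\theta_\ell|^2,\qquad
y=\frac{\theta M}{v},\qquad v=(2\sqrt2\,G_F)^{-1/2}.
\label{OS}
\end{equation}
Thus $\theta_\ell$ is the factor by which the light neutrino pole of any SM
amplitude converts into $N$. Since ${\cal O}$ is gauge invariant and the states
in eq.~(\ref{FF}) are on shell, both $\theta_\ell$ and $y_0F$ are gauge
independent. At tree level $y$ is the coupling used in
\cite{GIMP}.\footnote{The mixing also affects muon decay, from which one
extracts $G_\mu=G_F(1-\frac12|\theta_e|^2-\frac12|\theta_\mu|^2)$
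\cite{Blennow}. This known effect rescales the SM widths and is to be included
through the value of $G_F$. It does not change the terms calculated here at
$O(y^2)$.}

At $O(y^2)$ the Higgs self-energy contains one heavy neutrino propagator. The
lepton number violating part of a Majorana propagator does not contribute,
because the SM matrix elements conserve lepton number. Our inclusive results
therefore apply to any number of Dirac or Majorana neutrinos: one adds the
contributions of the mass eigenstates, each with its own $y$ and $M$.

For $V=W,Z$ we set $n_W=2$, $n_Z=1$, and
\begin{equation}
\kappa_V=\frac{n_Vm_V^2}{2v^2},\qquad x_V=\frac{M^2}{m_V^2},\qquad
r_V=\frac{m_h^2}{m_V^2}=4\sin^2\frac{\chi_V}{2},\qquad 0<\chi_V<\pi .
\end{equation}
Hence $\kappa_W=g^2/2$ and $\kappa_Z=g_Z^2/4$, with $g_Z=g/c_w$ and
$c_w^2=1-s_w^2=m_W^2/m_Z^2$. The angle $\chi_t$ is defined in the same way
with $m_t$. We drop the index $V$ when no confusion can arise, and use
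\begin{equation}
D(x)=x^2-rx+r=|x-1+e^{i\chi}|^2,\qquad \Lambda(x)=\ln\frac{x}{D(x)}\,.
\end{equation}
Note that $\Lambda(1)=\Lambda(r)=0$. In $d=4-2\epsilon$ dimensions we write
$L_i=1/\epsilon-\gamma_E+\ln(4\pi\mu^2/m_i^2)$.

\section{The Decay $h\to\nu N$ at One Loop}

We work in the 't Hooft--Feynman gauge. The vertices needed for $F$ are
\begin{eqnarray}
{\cal L}&\supset&\frac{g_Z}{2}\,\overline{\nu_L}\slashed Z\nu_L
+\frac{g_Zm_Z}{2}\,hZ^2+g\,m_W\,hW^+W^-
+\frac{g_Z}{2}Z^\mu(h\partial_\mu G^0-G^0\partial_\mu h)\nonumber\\
&&+\Big[\frac{g}{\sqrt2}\,\overline{\ell_L}\slashed W^-\nu_L
+\frac{ig}{2}W^{-\mu}(h\partial_\mu G^+-G^+\partial_\mu h)+{\rm h.c.}\Big].
\end{eqnarray}
There are two triangle diagrams for each $V$. In both, the incoming neutrino
emits $V$ and becomes a lepton of momentum $l$. In the first, the Higgs boson
turns $V$ into its Goldstone boson, and ${\cal O}$ annihilates this boson
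together with the lepton. In the second, $V$ absorbs the Higgs boson and
returns to the lepton line, and the resulting neutrino of momentum $q$ is
annihilated by the term $v_0\nu_L$ of ${\cal O}$. Apart from the external leg
corrections there is nothing else. Indeed, the scalars do not couple to
massless leptons, there is no $hhZ$ vertex, and CP forbids $h$--$Z$ and
$h$--$G^0$ mixing at this order. No photon is exchanged, so there is no
infrared divergence.

The two diagrams give, in the same order, the two terms of
\begin{equation}
F_{\rm v}\,u_L=\sum_V\frac{\kappa_V}{16\pi^2}
\Big[\big\langle\slashed l(\slashed l-2\slashed q)\big\rangle
-\frac{4m^2}{s}\,\slashed q\,\langle\slashed l\rangle\Big]u_L\,,\qquad
\langle X\rangle=\int\frac{d^dl}{i\pi^2}\frac{X}{D_0D_1D_2}\,,
\label{tri}
\end{equation}
where $m=m_V$, $D_0=l^2$, $D_1=(l-k)^2-m^2$ and $D_2=(l-q)^2-m^2$. Let
$\langle1\rangle=C_0$ and $\langle l^\mu\rangle=C_kk^\mu+C_qq^\mu$. Cancelling
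one denominator gives the two-point functions
\begin{equation}
\langle D_0\rangle=B_h=L+2-\chi\cot\frac\chi2,\quad
\langle D_1\rangle=B_s=L+2+\frac{1-x}{x}\ln(1-x),\quad
\langle D_2\rangle=L+1,
\end{equation}
with $x=s/m^2+i0$. We use $2k\cdot q=s-m_h^2$, $2k\cdot l=D_0-D_1-m^2$ and
$2q\cdot l=D_0-D_2+s-m^2$ to obtain
\begin{equation}
(s-m_h^2)C_q=B_h-B_s-m^2C_0,\qquad
2q\cdot\langle l\rangle=B_h-L-1+(s-m^2)C_0 .
\end{equation}
The Dirac equation gives
$\langle\slashed l\rangle\slashed q\,u_L=(2q\cdot\langle l\rangle-sC_q)u_L$ and
$\slashed q\langle\slashed l\rangle u_L=sC_qu_L$. Therefore
\begin{eqnarray}
\re F_{\rm v}&=&\sum_V\frac{\kappa_V}{16\pi^2}
\Big[L_V+\chi_V\cot\frac{\chi_V}{2}+\phi_V(x_V)\Big],\label{Fv}\\
\phi(x)&=&2(1-x)\,c(x)+\frac{2(x-2)}{r-x}
\Big[c(x)+\chi\cot\frac\chi2+\frac{1-x}{x}\ln|1-x|\Big],\label{phi}
\end{eqnarray}
where $c=m^2\,\re C_0$.

To evaluate $c$ we introduce Feynman parameters $a,b\ge0$ with $a+b\le1$, and
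integrate over $a$:
\begin{eqnarray}
m^2C_0&=&-\int\frac{da\,db}{a+b-abr-b(1-a-b)x}\nonumber\\
&=&-\int_0^1db\,\frac{\ln[1-b(1-b)r]-\ln[b-b(1-b)x]}{1-b(r-x)}\,.
\label{Feyn}
\end{eqnarray}
For $r<4$ this function of $x$ vanishes at infinity and has only the cut
$x>1$, where its imaginary part is $-\pi\Lambda(x)/(r-x)$. It follows that
\begin{equation}
(r-x)\,m^2C_0=-\int_1^\infty d\sigma\,\Lambda(\sigma)
\Big[\frac1{\sigma-x}-\frac1{\sigma-r}\Big].
\end{equation}
We differentiate with respect to $x$ and integrate by parts. Since $\Lambda'$
is a sum of three simple poles, at $\sigma=0$ and $\sigma=1-e^{\pm i\chi}$,
the remaining integral is elementary:
\begin{equation}
\frac{d}{dx}\big[(r-x)\,c\big]=\Lambda'(x)\ln|1-x|+\frac{2\chi\sin\chi}{D(x)}\,.
\end{equation}
Integration from $x=r$ yields $c(x)=[G(x)-G(r)]/(r-x)$, with
\begin{eqnarray}
G(x)&=&\Lambda(x)\ln|1-x|+\Li(1-x)-2\,\re\Li\big((1-x)e^{i\chi}\big)\nonumber\\
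&&-\,2\chi\,{\rm arccot}\,\frac{x-1+\cos\chi}{\sin\chi}\,,
\label{G}
\end{eqnarray}
where arccot takes values in $(0,\pi)$.

The other ingredients are SM quantities, which we take from
\cite{Denner,Sirlin}. The neutrino propagator has residue $1+\delta Z_\nu$,
with
\begin{equation}
\delta Z_\nu=-\sum_V\frac{\kappa_V}{16\pi^2}\Big(L_V-\frac12\Big).
\end{equation}
The Higgs propagator has residue $1+\delta Z_h$, where
$\delta Z_h=-\Sigma_h'(m_h^2)$. Up to terms independent of $p^2$,
\begin{eqnarray}
16\pi^2v^2\,\Sigma_h(p^2)&=&\sum_V\frac{n_V}{4}
(m_h^4-4m_V^2p^2+12m_V^4)B(m_V)\nonumber\\
&&+\,\frac94m_h^4B(m_h)+3m_t^2(p^2-4m_t^2)B(m_t).
\end{eqnarray}
Here $B(m)$ is the two-point function with two equal masses. For
$p^2=4m^2\sin^2(\chi/2)$ it equals $L+2-\chi\cot(\chi/2)$, and
$p^2\,dB/dp^2=\chi/\sin\chi-1$. For the Higgs loop $\chi=\pi/3$.

Finally, $v_0^2=v^2(1+\Delta_G)$, where $\Delta_G$ is the correction to muon
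decay. It is the sum of the $W$ self-energy at zero momentum,
$\Sigma_T^W(0)/m_W^2$, and of the vertex and box term
$(g^2/16\pi^2)\,[4L_W+6+(7/(2s_w^2)-2)\ln c_w^2]$. Explicitly,
\begin{eqnarray}
16\pi^2v^2\Delta_G&=&\sum_Vn_Vm_V^2\Big(2L_V+\frac74\Big)-\frac{m_h^2}{4}
-3m_t^2\Big(L_t+\frac12\Big)\nonumber\\
&&-\,\frac32m_W^2\Big[\frac{\ln c_w^2}{s_w^2}+\frac{r_W\ln r_W}{r_W-1}\Big].
\end{eqnarray}

The only one-loop correction to $v_\nu$ is the external leg factor, because
$V$--Goldstone mixing is absent in this gauge. Equation~(\ref{OS}) thus gives
\begin{equation}
y^2=y_0^2\,(1+\delta Z_\nu+\Delta_G).
\label{yy0}
\end{equation}
Since $|F|^2=1+2\,\re F_{\rm v}+\delta Z_\nu+\delta Z_h$, we arrive at
\begin{equation}
\Gamma(h\to\nu N)=\Gamma_0\,(1+\delta),\qquad
\delta=2\,\re F_{\rm v}+\delta Z_h-\Delta_G\,,
\end{equation}
where
\begin{eqnarray}
16\pi^2v^2\,\delta&=&\sum_Vn_Vm_V^2\Big[\phi_V(x_V)+\frac14
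-\frac{r_V^2-4r_V+12}{4r_V}\Big(\frac{\chi_V}{\sin\chi_V}-1\Big)\Big]\nonumber\\
&&+\,3m_t^2\Big[\chi_t\cot\frac{\chi_t}{2}-\frac32
+\cot^2\frac{\chi_t}{2}\Big(\frac{\chi_t}{\sin\chi_t}-1\Big)\Big]\nonumber\\
&&+\,\frac{5-\sqrt3\,\pi}{2}\,m_h^2
+\frac32m_W^2\Big[\frac{\ln c_w^2}{s_w^2}+\frac{r_W\ln r_W}{r_W-1}\Big].
\label{delta}
\end{eqnarray}
This is the complete one-loop correction at $O(y^2)$, with no expansion in any
of the mass ratios it contains. For $M>m_h$ the same factor $1+\delta$
multiplies the tree-level width of $N\to\nu h$.

We have three checks of this result. First, all the $L_i$ have cancelled.
Second, dropping the poles in eq.~(\ref{yy0}) relates $y$ to the
$\overline{\rm MS}$ coupling $\bar y(\mu)$. The $\mu$ independence of $y$ then
requires
\begin{equation}
16\pi^2\,\frac{d\ln\bar y}{d\ln\mu}=\frac{3m_t^2}{v^2}-3(\kappa_W+\kappa_Z)
=3y_t^2-\frac94g^2-\frac34g'^2,
\end{equation}
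which is the known renormalisation group equation \cite{RGE}. Third, at $M=0$
the fields $\nu_L$ and $N_R$ form a Dirac fermion of pole mass $yv$, so
$\delta$ must become the SM correction to $h\to f\bar f$ for a neutral
fermion. For $M,m_h\to0$, eq.~(\ref{Feyn}) gives $m^2C_0=-1$, and the same
integral with an extra factor $b$ gives $m^2C_q=-1/4$. Hence $\phi=-1$ and
\begin{equation}
\delta\to\frac{G_F}{8\sqrt2\,\pi^2}\Big[7m_t^2
+m_W^2\Big(\frac{3\ln c_w^2}{s_w^2}-5\Big)-\frac52m_Z^2\Big].
\end{equation}
This agrees term by term with the SM result \cite{Kniehl}, as quoted in
eq.~(19) of \cite{Spira}, for electric charge 0 and weak isospin $1/2$. A
fourth check, which tests the dependence on $M$, is given in the next section.

The triangle diagrams contain no quarks, so at $O(\alpha\alpha_s)$ gluons enter
only through $\delta Z_h$ and $\Delta_G$. This correction is therefore
independent of $M$ and equal to the one known for $h\to\ell^+\ell^-$
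\cite{mixed}. In the heavy top limit it is
$-(6+2\pi^2/3)(\alpha_s/\pi)\,G_Fm_t^2/(8\sqrt2\pi^2)\simeq-0.13\%$. We do not
include it in the numbers below.

\section{Three-Body Decays and the Inclusive Rate}

The heavy neutrino also contributes to $h\to W\ell\nu$ and
$h\to Z\nu\bar\nu$, where it interferes with the SM amplitude. The resulting
rate is of order $y^2g^2$, like $\Gamma_0\delta$. We assume $M>m_h-m_W$, so
that the channels $h\to W\ell N$ and $h\to Z\nu N$ are closed.

In $h\to W^+\ell^-\bar\nu_\beta$, let $\sigma m_W^2$ and $t\,m_W^2$ be the
squared invariant masses of the pairs $W^+\ell^-$ and $\ell^-\bar\nu_\beta$.
The phase space is
\begin{equation}
1\le\sigma\le r,\qquad
0\le t\le\tau(\sigma)=\frac{(\sigma-1)(r-\sigma)}{\sigma}=1-\frac{D(\sigma)}{\sigma}\,.
\end{equation}
We choose the basis of the massless states in which their charged current
matrix is $\delta_{\ell\beta}-\theta_\ell\theta_\beta^*/2$. Chirality selects
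the mass term of the $N$ propagator. As a consequence, $W$ exchange and $N$
exchange have the same spinor structure:
\begin{equation}
{\cal A}=\frac{g^2}{\sqrt2\,m_W}\;\bar u\,\slashed\varepsilon^*P_L\,v
\left[\frac{\delta_{\ell\beta}-\theta_\ell\theta_\beta^*/2}{t-1}
+\frac{\theta_\ell\theta_\beta^*}{2}\,\frac{x}{\sigma-x+i\gamma}\right].
\label{AW}
\end{equation}
Here $x=x_W$, and $\gamma=M\Gamma_N/m_W^2=O(y^2)$ accounts for the width of
$N$. For $x\to\infty$ the last term becomes the contact interaction of the
dimension six operator of \cite{BGJ}. The spin sum of the squared spinor factor
is $m_W^2T$, with
\begin{equation}
T=(\sigma-1)(r-\sigma)+(2-\sigma)\,t=2-D(\sigma)-(2-\sigma)(1-t),
\end{equation}
and $d\Gamma=\sum|{\cal A}|^2\,m_W^4\,d\sigma\,dt/(256\pi^3m_h^3)$.

For small $y$, the squared modulus of the $N$ propagator is
$\pi\delta(\sigma-x)/\gamma+O(y^0)$. The delta function gives the production of
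an on-shell $N$ times its branching ratio. Summed over all decays of $N$, it is
the two-body rate of section 3. The remainder contributes at $O(y^4)$. In the
interference term the two tree amplitudes are relatively real apart from the
propagator, so only the principal value survives. The non-resonant part of the
squared bracket, summed over $\beta$, is thus
\begin{equation}
\frac{1-|\theta_\ell|^2}{(1-t)^2}
-\frac{|\theta_\ell|^2}{1-t}\;{\rm PV}\frac{x}{\sigma-x}+O(y^4).
\label{sq}
\end{equation}
Its integral involves
\begin{eqnarray}
\rho(\sigma)&=&\int_0^\tau\frac{T\,dt}{1-t}
=[2-D(\sigma)]\Lambda(\sigma)+(\sigma-2)\tau(\sigma),\label{rho}\\
P(x)&=&{\rm PV}\!\int_1^r\frac{\rho(\sigma)\,d\sigma}{\sigma-x}\,,\qquad
I=\int_1^rd\sigma\int_0^\tau\frac{T\,dt}{(1-t)^2}\,.
\end{eqnarray}
The last integral is the SM one \cite{KM}:
\begin{equation}
I=\frac{r(r^2-8r+20)(3\chi-\pi)}{8\sin\chi}
-\frac{(r-1)(2r^2-13r+47)}{12}+\frac{r^2-6r+4}{4}\ln r .
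\end{equation}
With
\begin{equation}
K_V=-\frac{x_VP_V(x_V)}{I_V}\,,\qquad
\Gamma_W=\frac{g^4m_W^4I_W}{256\pi^3m_h^3}\,,\qquad
\Gamma_Z=\frac{g_Z^4m_Z^4I_Z}{1024\pi^3m_h^3}\,,
\end{equation}
the non-resonant rate for one charged lepton flavour, summed over both charges,
is
\begin{equation}
\Gamma(h\to W\ell\nu)=\Gamma_W\big[1+|\theta_\ell|^2(K_W-1)\big].
\label{GW}
\end{equation}

For $h\to Z\nu_\alpha\bar\nu_\beta$ the prefactor in eq.~(\ref{AW}) is
$g_Z^2/(2m_Z)$, and the numerator of the first term is
$\delta_{\alpha\beta}-\theta_\alpha\theta_\beta^*$. There are now two $N$
exchange terms of the same form, one in $\sigma$ and one in
$\sigma'=r+1-\sigma-t$. Their mutual interference is $O(y^4)$. Since
$T=t+(\sigma-1)(\sigma'-1)$ is symmetric, they interfere equally with the SM
amplitude. Summing over flavours, we find the non-resonant rate
\begin{equation}
\Gamma(h\to Z\nu\bar\nu)=\Gamma_Z\big[3+2\theta^2(K_Z-1)\big].
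\label{GZ}
\end{equation}

The other three-body channels receive no $O(y^2)$ contribution at this order,
and $h\to\nu N\gamma$ has no tree-level amplitude. The complete $O(y^2)$ shift
of the Higgs width at NLO, at fixed $G_F$, is therefore
\begin{equation}
\boxed{\;\Delta\Gamma=\Gamma_0\,(1+\delta)\,\Theta(m_h-M)
+\theta^2\big[(K_W-1)\,\Gamma_W+2(K_Z-1)\,\Gamma_Z\big]\;}
\label{main}
\end{equation}
where $\Theta$ is the step function.

The function $P$ also has a closed form. Define
\begin{equation}
\Omega(\sigma)=\Li\Big(1-\frac\sigma x\Big)
-2\,\re\Li\Big(\frac{\sigma-x}{1-e^{-i\chi}-x}\Big),
\end{equation}
so that $\Omega'(\sigma)=-[\Lambda(\sigma)-\Lambda(x)]/(\sigma-x)$. In
eq.~(\ref{rho}) we write $2-D(\sigma)=2-D(x)+(\sigma-x)(r-\sigma-x)$. What is
left is a rational integral and the two moments
\begin{eqnarray}
\int_1^r\Lambda\,d\sigma&=&r-1+\frac r2\ln r-(3\chi-\pi)\sin\chi,\nonumber\\
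\int_1^r\sigma\Lambda\,d\sigma&=&\frac{(r-1)(3r+1)}{4}+\frac{r(r-2)}{4}\ln r
-\frac r2(3\chi-\pi)\sin\chi,
\end{eqnarray}
which follow by integration by parts. For all $x>0$ the result is
\begin{eqnarray}
P(x)&=&\rho(x)\ln\Big|\frac{r-x}{1-x}\Big|+[2-D(x)]\,[\Omega(1)-\Omega(r)]
+\frac{(r-1)(3r+9-8x)}{4}\nonumber\\
&&+\,\frac r4\Big(r+2-2x-\frac8x\Big)\ln r
+\Big(x-\frac r2\Big)(3\chi-\pi)\sin\chi\,,
\label{P}
\end{eqnarray}
where $\rho(x)$ stands for the last expression in eq.~(\ref{rho}).

We can now give the fourth check. For $M<m_h$, the functions $\phi_V$ and $P_V$
enter $\Delta\Gamma$ in the combination
\begin{equation}
\frac{y^2m_h}{16\pi}\,\frac{n_Vm_V^2}{16\pi^2v^2\,r_V^2}
\Big[(r_V-x_V)^2\phi_V-2P_V\Big].
\end{equation}
Each term is non-analytic at $M=m_V$, where the decay of $N$ into a real $V$
opens. The inclusive Higgs width should have no singularity there, since no
Higgs decay threshold is crossed. From eqs.~(\ref{phi}) and (\ref{G}), the
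coefficient of $\ln|1-x|$ in $(r-x)^2\phi$ is
\begin{equation}
-2\big[(x-1)(r-x)+2-x\big]\Lambda(x)-2(x-2)\tau(x)=-2\rho(x).
\end{equation}
By eq.~(\ref{P}), its coefficient in $-2P$ is $+2\rho(x)$. The logarithms
cancel identically, and all the other terms are analytic at $x=1$. The two
functions were obtained independently, one from a loop integral and the other
from tree-level phase space. Moreover, $\rho(x)$ has a double zero at $x=r$, so
$\Delta\Gamma$ and its first derivative are continuous at $M=m_h$.

For the numerical evaluation we take $m_h=125$ GeV, $m_W=80.38$ GeV,
$m_Z=91.19$ GeV, $m_t=172.5$ GeV and $v=174.1$ GeV. Then
$\Gamma_W=0.0865$ MeV, $\Gamma_Z=0.0057$ MeV and
\begin{equation}
\delta=\big(1.80+0.270\,\phi_W+0.174\,\phi_Z\big)\,\%\,.
\end{equation}
In terms of the $\overline{\rm MS}$ coupling, $y^2=1.015\,\bar y^2(m_h)$.
Table~\ref{tab} lists the values of our formulae at several masses, including
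the four benchmark masses of \cite{GIMP}.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|c|c|c|}\hline
$M$ (GeV)&$\Gamma_0/\theta^2$ (MeV)&$\delta$ (\%)&$K_W$&$K_Z$&
$\Delta\Gamma/\theta^2$ (MeV)\\\hline
70&189.4&1.86&$-0.81$&$-0.7$&192.7\\
90&154.1&2.55&$-3.27$&$-2.6$&157.6\\
100&106.3&2.95&$-0.86$&$-5.0$&109.2\\
110&50.5&3.16&3.45&2.1&52.3\\
120&7.26&3.20&4.38&6.7&7.85\\
124&0.32&3.18&3.41&5.1&0.59\\\hline
125&0&--&3.15&4.5&0.23\\
150&0&--&1.64&2.0&0.066\\
200&0&--&1.16&1.3&0.017\\
$\infty$&0&--&0.85&0.9&$-0.014$\\\hline
\end{tabular}
\caption{The tree-level two-body width, its one-loop correction, the
interference functions and the inclusive shift of the Higgs width,
eq.~(\ref{main}).}
\label{tab}
\end{table}

The dependence of $\delta$ on $M$ is important. At $M=0$ one has
$\delta=1.28\%$, so the SM correction for a light fermion would account for
less than half of the effect at $M=(100-120)$ GeV. The three-body term is small
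up to 110 GeV. It is larger than the one-loop term at 120 GeV, and comparable
to $\Gamma_0$ itself at 124 GeV.

For $M>m_h$, eqs.~(\ref{GW}) and (\ref{GZ}) give the entire $O(y^2)$ effect.
The $y^4$ suppression noted in \cite{GIMP} applies to the square of the $N$
exchange amplitude, which is generically smaller than the terms above by a
factor of order $\theta^2$. In this range
\begin{equation}
K_V=\frac1{I_V}\int_1^{r_V}\rho_V(\sigma)\,\frac{x_V}{x_V-\sigma}\,d\sigma
\end{equation}
decreases monotonically with $M$, because $\rho>0$. Thus $K_W-1$ falls from
$2.15$ at $M=m_h$ to $-0.15$ in the limit described by the dimension six
operator, and it vanishes once, at $M\simeq265$ GeV. Below this mass the
effective operator predicts a deficit in $h\to W\ell\nu$, whereas the rate is
in fact enhanced. The size of the enhancement is modest. For
$|\theta_\ell|^2=10^{-3}$, the order of the weakest limits from global fits
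\cite{Blennow}, it is at most about $0.2\%$. The conclusion of \cite{GIMP} that
these masses are not accessible in Higgs decays at the LHC therefore stands.

\section{Conclusions}

We have obtained the $O(y^2)$ contribution of heavy see-saw neutrinos to Higgs
decays at NLO in the electroweak couplings, in closed form. The one-loop
correction to $h\to\nu N$, eq.~(\ref{delta}), holds for all $M<m_h$. The
inclusive result, eq.~(\ref{main}), holds for all $M>m_h-m_W$ and is additive
over heavy neutrinos. The tree-level width on which earlier analyses are based
is its leading term.

In the region most relevant for the LHC, $90~{\rm GeV}\lesssim M\lesssim110$
GeV, the two-body width at fixed on-shell mixing increases by about 3\%. As $M$
approaches $m_h$ the interference with the SM decays becomes as important as
the two-body channel. Above $m_h$ an effect of order $y^2$ remains, and in
$h\to W\ell\nu$ it has the opposite sign to its large-$M$ limit up to
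$M\simeq265$ GeV.

Our calculation concerns the Higgs decay rates only. We have not calculated the
corrections to the branching ratios of $N$, or to the lepton flavour violating
rates which constrain the mixing, and we have made no new collider analysis.
The $W$ and $Z$ bosons in the final state were treated as stable. Their widths
are formally of higher order, but they limit the accuracy of the three-body
terms and should be included in a detailed study of the region $M\simeq m_h$.

\end{document}
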